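\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bv}{\langle v\rangle}
\newcommand{\smu}{\sqrt{\mu}}
\newcommand{\sE}{\mathsf E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
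\newcommand{\cF}{\mathcal F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fin}{f_{\mathrm{in}}}

\begin{document}

\title[The weakly collisional Vlasov--Poisson--Landau system]{A short proof of stability for the weakly collisional Vlasov--Poisson--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Vlasov--Poisson--Landau system on $\T^3$ with Coulomb collisions of strength $\nu\ll1$. Chaturvedi, Luk and Nguyen proved that Sobolev perturbations of size $\ep\nu^{1/3}$ of the global Maxwellian give global solutions with Landau damping and enhanced dissipation. We give a short proof of their theorem, which moreover loses no derivatives.

The proof rests on one $L^2$ estimate for the linearized system, with the self-consistent field included. A space-time term in this estimate controls both the commutators with $t\nabla_x+\nabla_v$ and the plasma echoes. No separate nonlinear density estimate is needed, and the semigroup of the linear Landau equation does not appear.
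\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{Vlasov--Poisson--Landau system} for a distribution of electrons $F(t,x,v)$, with $x\in\T^3=\R^3/(2\pi\Z)^3$ and $v\in\R^3$, is
\begin{equation}\label{VPL}
\rd_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nu Q(F,F),\qquad E=\nabla\Delta^{-1}\Big(\int F\,dv\Big)_{\neq0}.
\end{equation}
The subscript $\neq0$ removes the spatial mean, and $Q$ is the \textbf{Landau operator with Coulomb potential},
\[
Q(G,F)=\rd_{v_i}\big[(\Phi_{ij}*G)\,\rd_{v_j}F-(\Phi_{ij}*\rd_{v_j}G)\,F\big],\qquad
\Phi_{ij}(z)=\frac1{|z|}\Big(\delta_{ij}-\frac{z_iz_j}{|z|^2}\Big).
\]
Convolutions are in $v$, and repeated indices are summed. Guo \cite{Guo12} proved that the Maxwellian $\mu=e^{-|v|^2}$ is asymptotically stable for each fixed $\nu>0$. As $\nu\to0$, the admissible size of the perturbation is given by the following result.

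\begin{theorem}[Chaturvedi--Luk--Nguyen \cite{CLN}]\label{t.CLN}
If $\mu^{-1/2}(F|_{t=0}-\mu)$ has size $\ep\nu^{1/3}$ in a weighted space $H^n$, $n\ge11$, and $\ep,\nu$ are small, then the solution is global and converges to $\mu$. It exhibits enhanced dissipation, and Landau damping uniformly in $\nu$.
\end{theorem}

The proof in \cite{CLN} couples a hierarchy of hypocoercive energies, whose top orders grow, to a nonlinear Volterra equation for the density. The kernel of that equation comes from the linear Landau semigroup, and pointwise bounds for its resolvent are required. A second bootstrap, with a second density estimate, gives the decay rates. We replace this scheme by one linear estimate (Proposition~\ref{p.lin}) and one quadratic inequality \eqref{quad}. The conclusion also improves.

\begin{theorem}\label{t.intro}
Theorem~\ref{t.CLN} holds for every $n\ge6$. All derivatives of order at most $n$ formed from $\nabla_x$, $\nu^{1/3}\nabla_v$ and $t\nabla_x+\nabla_v$ remain of size $\ep\nu^{1/3}$ in a Gaussian-weighted $L^2$ space.
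\end{theorem}

The precise statement is Theorem~\ref{t.main}.

\subsection{Idea of the proof}
Write $F=\mu+\smu f$, $h=\nu^{1/3}$ and $Y=t\nabla_x+\nabla_v$.

\subsubsection{Commuting with the whole linearized operator}
The linear field term is $\cB f=2E[f]\cdot v\smu$. Since $Y\cB f$ contains $t\nabla_xE$, treating it as a source requires an independent estimate for the density. But $\cB$ commutes with $t\nabla_x$, so
\[
[Y,\cB]=[\nabla_v,\cB].
\]
This operator contains no factor of $t$ and only sees velocity moments of $f_{\neq0}$. Thus $Yf$ solves the same linearized system as $f$, with a source made of moments of $f_{\neq0}$. If the $L^2$ estimate for that system also bounds such moments in $L^2_{t,x}$, then all higher estimates follow by induction.

\subsubsection{The space-time norm and the echoes}
The $p$-th spatial Fourier mode of a mixed function is concentrated near the velocity frequency $\eta=-tp$. Our norm measures the time spent near these frequencies. The term $p=0$ bounds the moments. The other terms bound the one dangerous nonlinear interaction, in which all derivatives fall on $E$ in $E\cdot\nabla_vf$.

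\subsubsection{The linear estimate}
The linearized energy identity bounds the unweighted dissipation. The \emph{collisionless} Volterra equation, with its memory cut off at time $1/h$, bounds the field by this dissipation. A weighted energy estimate and a bounded Fourier multiplier then bound the full norm by the field. None of these steps involves a vector field.

\subsubsection{Enhanced dissipation}
We use $V=\nabla_x+h\nabla_v$ as a commutator. Since
\begin{equation}\label{V}
(\rd_t+v\cdot\nabla_x+h)Vg=V(\rd_t+v\cdot\nabla_x)g+h^2\nabla_vg,
\end{equation}
the function $Vg$ is damped at rate $h$, and its source is controlled by the dissipation of $g$. This takes the place of the hypocoercive cross terms.

\subsection{Related works}

\subsubsection{Weakly collisional plasmas}
The closest work is \cite{CLN}, from which we take the use of $Y$ and $h\nabla_v$ together with Guo's weights. The threshold $\nu^{1/3}$ was first obtained by Bedrossian \cite{Bed} for Fokker--Planck collisions. Bedrossian, Zhao and Zi \cite{BZZ} extended Theorem~\ref{t.CLN} to Gevrey data and to larger homogeneous backgrounds, again using hypocoercivity and a nonlinear Volterra equation. Zhao and Zi \cite{ZZ2} showed that the exponent $1/3$ is sharp. In \cite{ZZ1} they treated rough data of size $\nu^{1/2}$ for Fokker--Planck collisions, removing the linear field term with the wave operator of Morrison and Pfirsch \cite{MP}.

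\subsubsection{Energy methods}
The coercivity of the linearized Landau operator, the hierarchy of velocity weights, the weight $e^{c\phi}$ and the identity \eqref{guo} come from Guo \cite{Guo02,Guo12}. The passage from Gaussian moments to stretched exponential decay follows Strain and Guo \cite{SG}. Identity \eqref{V} is the hypocoercive method \cite{HN,Vil} with the cross term completed to a square. Combinations of $\nabla_x$ and $\nabla_v$ were used for smoothing estimates in \cite{CLX}.

\subsubsection{Space-time estimates}
Bounding moments in $L^2_t$ is a smoothing estimate in the sense of Kato \cite{Kato}. Solving the collisionless Volterra equation in $L^2_t$ under the Penrose condition is classical \cite{MV,BMM}. Our multiplier is a ghost weight \cite{Ali} of the kind used for Couette flow in \cite{BVW}. Summing such weights over the resonant modes to control echoes is an idea of Wei and Zhang \cite{WZ}.

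\subsection{Discussions}
The new points are the induction through $[Y,\cB]$ and the linear estimate that supports it. That estimate uses the Maxwellian background through \eqref{guo}, so we do not recover the extensions in \cite{BZZ}. Our stretched exponential rates are those of \cite{CLN}.

\subsection{Outline of the paper}
Sections~\ref{s.not} and \ref{s.stat} contain the notation and the main theorem. Section~\ref{s.coll} treats the collision operator, and Section~\ref{s.set} introduces the norms. The linear and nonlinear estimates are in Sections~\ref{s.lin} and \ref{s.non}. Sections~\ref{s.glob}--\ref{s.end} deduce global existence, decay and the main theorem.

\section{Notation}\label{s.not}

\subsection{Reformulation in terms of $f$}
For a function $g(x,v)$, let $g_{=0}$ be its spatial mean and $g_{\neq0}=g-g_{=0}$. Put
\[
\rho[g]=\int g\smu\,dv,\quad \phi[g]=(-\Delta)^{-1}\rho[g_{\neq0}],\quad E[g]=-\nabla\phi[g],\quad \cB g=2E[g]\cdot v\smu,
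\]
\[
\Gamma(a,b)=\mu^{-1/2}Q(\smu a,\smu b),\qquad Lg=-\Gamma(\smu,g)-\Gamma(g,\smu),\qquad D=\nabla_v-v.
\]
For a given field $\sE(t,x)$, define the linear operator
\[
\cP_{\sE}\,g=\rd_tg+v\cdot\nabla_xg+\sE\cdot Dg+\nu Lg-\cB g.
\]
With $F=\mu+\smu f$, the system \eqref{VPL} becomes
\begin{equation}\label{eq}
\cP_{E[f]}\,f=\nu\Gamma(f,f),\qquad f|_{t=0}=\fin.
\end{equation}

\subsection{Notations}
Throughout, $h=\nu^{1/3}$, $Y_j=t\rd_{x_j}+\rd_{v_j}$ and $V_j=\rd_{x_j}+h\rd_{v_j}$. We normalize $dx$ to have mass one. The Fourier coefficients in $x$ are $g_k(v)$, and $\hat g_k(\eta)$ is their unitary Fourier transform in $v$.

\textbf{Norms.} We write $|\cdot|_2$ for the norm of $L^2_v$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_{x,v}$. With $\bv=(1+|v|^2)^{1/2}$ and $\xi\in\R^3$, set
\[
|\xi|_v^2=\bv^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad
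|u|_\sigma^2=\int\big(|\nabla_vu|_v^2+\bv^{-1}|u|^2\big)dv,\qquad \|u\|_\sigma^2=\int|u|_\sigma^2\,dx.
\]
Note that $\bv^{-3/2}|\xi|\le|\xi|_v\le\bv^{-1/2}|\xi|$.

\textbf{Weights.} A \emph{weight} is a function $w=e^{q|v|^2}\bv^\ell$ with $0<q<\frac12$ and $\ell\in\R$. Its logarithmic gradient is parallel to $v$, so $|\nabla\log w|_v\ls\bv^{-1/2}$. Hence
\begin{equation}\label{weq}
|wg|_\sigma^2\approx\int w^2\big(|\nabla_vg|_v^2+\bv^{-1}|g|^2\big)dv\gtrsim|g|_\sigma^2.
\end{equation}
Let $\mathcal M$ be the space of polynomials times $\smu$. If $\chi\in\mathcal M$, then $w^{\pm1}\chi$ are Schwartz functions. Finally, $\Pi$ is the orthogonal projection in $L^2_v$ onto the span of $\smu$, $v_i\smu$ and $|v|^2\smu$.

\section{Statement of the main theorem}\label{s.stat}

\begin{theorem}\label{t.main}
Let $0<q<\frac12$, $\ell\in\R$, and let $n\ge6$ be an integer. There are $\ep_0,\nu_0,\delta,C>0$ with the following property. Let $0<\nu\le\nu_0$ and $0<\ep\le\ep_0$, and suppose that
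\begin{gather}
\langle\fin,\smu\rangle=\langle\fin,v_i\smu\rangle=\langle\fin,|v|^2\smu\rangle+\|E[\fin]\|_{L^2_x}^2=0,\label{cons}\\
\sum_{|\alpha|+|\beta|\le n}\big\|e^{q|v|^2}\bv^\ell\rd_x^\alpha\rd_v^\beta\fin\big\|\le\ep\nu^{1/3}.\label{data}
\end{gather}
Then \eqref{eq} has a global solution, smooth for $t>0$, which satisfies the following for all $t\ge0$.
\begin{enumerate}
\item (Boundedness of the weighted energy) For $m=|\alpha|+|\beta|+|\omega|\le n$,
\begin{equation}\label{m1}
\nu^{|\beta|/3}\big\|e^{q|v|^2}\bv^{\ell-2m}\rd_x^\alpha\rd_v^\beta Y^\omega f\big\|\le C\ep\nu^{1/3}.
\end{equation}
\item (Energy decay) For $|\alpha|+|\beta|+|\omega|\le n-1$,
\begin{equation}\label{m2}
\nu^{|\beta|/3}\|\rd_x^\alpha\rd_v^\beta Y^\omega f\|\le C\ep\nu^{1/3}e^{-\delta(\nu t)^{2/3}}.
\end{equation}
\item (Enhanced dissipation) For $|\alpha|+|\beta|+|\omega|\le n-1$,
\begin{equation}\label{m3}
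\nu^{|\beta|/3}\|\rd_x^\alpha\rd_v^\beta Y^\omega f_{\neq0}\|\le C\ep\nu^{1/3}\min\big\{e^{-\delta(\nu^{1/3}t)^{1/3}},e^{-\delta(\nu t)^{2/3}}\big\}.
\end{equation}
\item (Uniform Landau damping) For $k\ne0$,
\begin{equation}\label{m4}
|\rho[f]_k(t)|\le C\ep\nu^{1/3}(1+|k|+|kt|)^{-n+1}\min\big\{e^{-\delta(\nu^{1/3}t)^{1/3}},e^{-\delta(\nu t)^{2/3}}\big\}.
\end{equation}
\end{enumerate}
It is the only solution that obeys \eqref{m1} for $\omega=0$ and $|\alpha|+|\beta|\le3$.
\end{theorem}

\begin{remark}[Comparison with \cite{CLN}]
Theorem~3.1 of \cite{CLN} follows by taking $n=N_{max}+2$ and $\ell=2M$. Its estimates stop at order $n-3$ or $n-4$, and carry no Gaussian weight when $\omega\neq0$.

One misprint has to be taken into account. That theorem is printed with the weight $e^{q_0|v|^2}$, $0<q_0<1$, whereas the norms propagated in its proof carry $e^{q_0|v|^2/2}$. Taking $q=q_0/2$ gives the statement with the latter weight for all $q_0\in(0,1)$. Taking $q=q_0$ gives the printed statement for $q_0<\frac12$.

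For $q_0\ge\frac12$ the printed Gaussian bound cannot hold unless $E\equiv0$. Indeed, assume it, divide \eqref{eq} by $\smu$ and integrate over $[0,t]$. By $\Phi(z)z=0$, the term $\mu^{-1/2}\Gamma(f,\smu)$ is bounded. All other terms lie in $L^2_{x,v}$, except for $2v\cdot\int_0^tE\,dt'$. This term is linear in $v$, so it must vanish.
\end{remark}

\begin{remark}[What is quoted]\label{r.quote}
The only quantitative result that we quote is Lemma~\ref{l.guo}. We also take as standard two qualitative facts for fixed $\nu$ on bounded time intervals: solvability of the linear equation, and hypoelliptic smoothing. They are stated in Section~\ref{s.glob}, and belong to the local theory that is also taken as standard in \cite[Remark~3.2]{CLN}.
\end{remark}

From now on, implicit constants depend only on $q,\ell,n$ and on the weights and Schwartz functions that appear. They never depend on $\nu$, $\ep$ or the time interval.

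\section{Landau collision operator}\label{s.coll}

\subsection{Basic properties}

\begin{lemma}[Guo {\cite[Lemmas 3 and 5]{Guo02}}]\label{l.guo}
The matrix $\sigma=\Phi*\mu$ satisfies $\sigma(v)\xi\cdot\xi\approx|\xi|_v^2$. Moreover, $\int gLg\,dv\gtrsim|g-\Pi g|_\sigma^2$.
\end{lemma}

For $\chi=(\chi_0,\dots,\chi_3)\in\mathcal M^4$, define
\[
\Gamma_\chi(a,b)=\rd_{v_i}\Theta_i[\chi_0]-\Theta_i[\chi_i],\qquad
\Theta_i[\chi']=\big(\Phi_{ij}*(\chi'a)\big)\rd_{v_j}b-\big(\Phi_{ij}*(\chi'\rd_{v_j}a)\big)b.
\]
Since $\Phi(z)z=0$, we have $\Gamma(a,b)=D_i\Theta_i[\smu]=\Gamma_\chi(a,b)$ with $\chi=(\smu,v\smu)$. If $Z=c'(t)\rd_{x_j}+c\,\rd_{v_j}$, then
\begin{equation}\label{leib}
Z\Gamma_\chi(a,b)=\Gamma_\chi(Za,b)+\Gamma_\chi(a,Zb)+c\,\Gamma_{\rd_j\chi}(a,b).
\end{equation}
The coefficient $c'(t)$ does not appear in this rule.

\subsection{Upper bounds}

\begin{lemma}\label{l.up}
If $w$ is a weight or $w=1$, then
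\begin{equation}\label{tri}
\Big|\int w\,\Gamma_\chi(a,b)\,\psi\,dv\Big|\ls\Big(|\bv^{-1/2}a|_2\,|wb|_\sigma+|a|_\sigma\,|\bv^{-1/2}wb|_2\Big)|\psi|_\sigma.
\end{equation}
In particular, for $\chi'\in\mathcal M$,
\begin{equation}\label{bil}
\Big|\int w\,\Gamma_\chi(\chi',g)\psi\,dv\Big|\ls|wg|_\sigma|\psi|_\sigma,\qquad
\Big|\int w\,\Gamma_\chi(g,\chi')\psi\,dv\Big|\ls|g|_\sigma|\psi|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=v-v_*$, so that $\Phi(z)\xi\cdot\xi=|z\times\xi|^2/|z|^3$. If $|z|\ge\bv/2$, use $|z\times\xi|\le|v\times\xi|+|v_*||\xi|$. Otherwise $\bv\ls\jb{v_*}$, and we use $|z\times\xi|\le|z||\xi|$. Since $\Phi\ge0$, this gives
\[
|\Phi(v-v_*)\xi\cdot\xi'|\ls\jb{v_*}^3\big(1+|v-v_*|^{-1}\big)|\xi|_v|\xi'|_v.
\]
For $\chi'\in\mathcal M$, the function $\jb{v_*}^5(1+|v-v_*|^{-1})\chi'(v_*)$ is bounded in $L^2_{v_*}$ uniformly in $v$. Integrate the first term of $\Gamma_\chi$ by parts, and use $|\xi|_v\le\bv^{-1/2}|\xi|$ for the vectors that depend on $v_*$. The left side of \eqref{tri} is then at most a constant times
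\[
\int\Big(|\bv^{-2}a|_2\,|\nabla b|_v+|\bv^{-2}\nabla a|_2\,\bv^{-1/2}|b|\Big)\Big(|\nabla(w\psi)|_v+\bv^{-1/2}w|\psi|\Big)dv.
\]
We conclude by Cauchy--Schwarz, $|\nabla\log w|_v\ls\bv^{-1/2}$ and \eqref{weq}.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{l.low}
For every weight $w$ there are $c,C>0$ such that $\int w^2gLg\,dv\ge c|wg|_\sigma^2-C|g|_\sigma^2$.
\end{lemma}

\begin{proof}
We have $\Gamma(\smu,g)=D\cdot\sigma(\nabla_v+v)g$. Also $\nabla\cdot(\sigma v)=4\pi\mu$, because $\sigma v=-\frac12\Phi*\nabla\mu$ and $\rd_i\rd_j\Phi_{ij}=-8\pi\delta_0$. With $u=wg$, integration by parts gives
\[
-\int w^2g\,\Gamma(\smu,g)\,dv=\int\sigma\nabla u\cdot\nabla u+\Big[\big(1-(2q+\ell\bv^{-2})^2\big)\sigma v\cdot v-4\pi\mu\Big]u^2\,dv.
\]
Since $2q<1$, the bracket is at least $c\bv^{-1}$ outside a ball. So the right side is at least $c|u|_\sigma^2-C|g|_\sigma^2$. The other part of $L$ contributes $O(|g|_\sigma|u|_\sigma)$, by \eqref{bil}.
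\end{proof}

\section{Setting up the energy estimates}\label{s.set}

All space-time norms are taken over a fixed interval $[s,T]$ with $0\le s<T<\infty$.

\subsection{The basic norm}
For $u=u(x,v)$, define
\[
[u]_t^2=\sum_{p\in\Z^3}\jb p^{-6}\sum_{k\ne p}\big\|e^{itp\cdot v}u_k\big\|_{H^{-1}_v}^2
=\sum_{p\in\Z^3}\jb p^{-6}\sum_{k\ne p}\int\frac{|\hat u_k(\eta)|^2}{\jb{\eta+tp}^2}\,d\eta.
\]
Clearly $[u]_t\ls\|u\|$. Bounded Fourier multipliers are bounded for $[\,\cdot\,]_t$, and so is multiplication by any $c(v)\in W^{1,\infty}$. For $0\le\gamma\le nh$, set
\[
\|u\|_{X_\gamma}^2=\sup_t\|u\|^2+\int_s^T\Big(\nu\|u\|_\sigma^2+[\bv^{-2}u]_t^2+\gamma\|u\|^2\Big)dt,\qquad
\|G\|_{X_\gamma'}=\sup_{\|\psi\|_{X_\gamma}\le1}\Big|\int_s^T\langle G,\psi\rangle\,dt\Big|,
\]
and write $X=X_0$. Multiplication by $c(v)\in W^{1,\infty}$ is bounded on $X_\gamma$; we use this freely to lower weights. We also have
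\[
\|G\|_{X_\gamma'}\le\|G\|_{X'}\le\|G\|_{L^1_tL^2_{x,v}},\qquad \|G\|_{X_\gamma'}\le\gamma^{-1/2}\|G\|_{L^2_{t,x,v}}.
\]

\begin{lemma}[Moments and echoes]\label{l.echo}
Let $\chi(v)$ be a Schwartz function, and let $a(t,x)$ have zero spatial mean. Then
\begin{gather}
\Big\|\int u_{\neq0}\,\chi\,dv\Big\|_{L^2_{t,x}\cap L^\infty_tL^2_x}\ls\|u\|_X,\label{mom}\\
\|a\,b\|_{X'}\ls\|a\|_{L^2_{t,x}}\sup_t\sum_{|\alpha|\le3,\,|\omega|\le1}\|\bv^2\rd_x^\alpha Y^\omega b\|.\label{echo}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{mom}, use the term $p=0$ of $[\,\cdot\,]_t$. For \eqref{echo}, put $\tilde b=\bv^2b$ and $u=\bv^{-2}\psi$. Since $a_0=0$,
\begin{align*}
|\langle ab,\psi\rangle|&\le\sum_p\sum_{k\ne p}|a_{k-p}|\,\|e^{itp\cdot v}\tilde b_p\|_{H^1_v}\|e^{itp\cdot v}u_k\|_{H^{-1}_v}\\
&\le\|a\|_{L^2_x}\Big(\sum_p\jb p^6\|e^{itp\cdot v}\tilde b_p\|_{H^1_v}^2\Big)^{1/2}[u]_t.
\end{align*}
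Now use $\nabla_v(e^{itp\cdot v}\tilde b_p)=e^{itp\cdot v}(Y\tilde b)_p$, and Cauchy--Schwarz in $t$.
\end{proof}

\subsection{The multiplier}
Fix a smooth $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{l.ghost}
There is a real Fourier multiplier $M(t,k,\eta)$, with $|M|\ls1$ and $|\eta||M|\ls h^{-1}\jb t$, such that $(\rd_t+v\cdot\nabla_x)u=H$ implies
\[
\int_s^T[u]_t^2\,dt\ls\sup_t\|u\|^2+\nu\int_s^T\|\nabla_vu\|^2dt+\Big|\int_s^T\langle H,Mu\rangle\,dt\Big|.
\]
\end{lemma}

\begin{proof}
For $p\ne k$, put $l=k-p$, $\xi=\eta+tp$, $R=h^{-1}+2|p|t$, and
\[
m_p=\frac1{|l|}\arctan\Big(\frac{l\cdot\xi}{|l|}\Big)\,\zeta\Big(\frac{|\eta|}R\Big),\qquad M=\sum_{p\ne k}\jb p^{-6}m_p.
\]
The two bounds on $M$ are clear. On the Fourier side the transport operator is $\mathcal T=\rd_t-k\cdot\nabla_\eta$, and $\mathcal T\xi=-l$. Hence
\[
\mathcal Tm_p\le-\jb\xi^{-2}+\mathbf 1_{|\eta|\ge R}\Big(\jb\xi^{-2}+C\,\frac{|k|+|p|}{|l|\,R}\Big).
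\]
Where $|\eta|\ge R$, we have $|\xi|\ge|\eta|/2$ and $h|\eta|\ge1$. There the last bracket is $O(\jb ph)=O(\jb p\nu|\eta|^2)$. Summing in $p$,
\[
\frac d{dt}\langle Mu,u\rangle\le-[u]_t^2+C\nu\|\nabla_vu\|^2+2\operatorname{Re}\langle H,Mu\rangle.
\]
Integrate over $[s,T]$.
\end{proof}

\subsection{The combined norms}
For $I=(\alpha,\beta,\omega)$, let $Z^I=\rd_x^\alpha V^\beta Y^\omega$ and $\gamma_I=|\beta|h$. We write $J<I$ if $J\le I$ componentwise and $J\ne I$. With $q,\ell$ as in Theorem~\ref{t.main}, let
\[
w_m=e^{q|v|^2}\bv^{\ell-2m},\qquad w_m^\flat=e^{q|v|^2/2}\bv^{-2m}.
\]
The main norms are
\[
\|g(t)\|_\bE=\sum_{|I|\le n}\|w_{|I|}Z^Ig(t)\|,\qquad \|g\|_\bX=\sum_{|I|\le n}\|w_{|I|}Z^Ig\|_{X_{\gamma_I}}.
\]
The low norms $\bE^\flat$ and $\bX^\flat$ are defined in the same way with the weights $w^\flat_{|I|}$, summing only over $|I|\le1$ with $\omega=0$. They are used for contraction and decay.

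Let $\fd$ denote any of the operators $\rd_{v_i}$, $v_i$, $1$. Since $h\rd_{v_i}=V_i-\rd_{x_i}$,
\begin{equation}\label{dv}
\|w_m\fd Z^Jg\|\ls h^{-1}\|g\|_\bE\quad(|J|<m\le n),\qquad \|w_1^\flat\fd g\|\ls h^{-1}\|g\|_{\bE^\flat}.
\end{equation}

\subsection{Bounds on the electric field}
Iterate the identity
\begin{equation}\label{tY}
t\rd_{x_j}\int g\chi\,dv=\int(Y_jg)\chi\,dv+\int g\,\rd_j\chi\,dv
\end{equation}
and apply \eqref{mom}. This gives $\|\jb t^n\int g_{\neq0}\chi\,dv\|_{L^2_tH^n_x}\ls\|g\|_\bX$ for Schwartz $\chi$. On functions of $(t,x)$, the operator $Z^K$ is a spatial derivative of order $|K|$ times at most $|K|$ powers of $t$. By Sobolev embedding and Cauchy--Schwarz in $t$,
\begin{equation}\label{Eb}
\begin{gathered}
\sum_{|K|\le n}\|Z^KE[g]\|_{L^2_{t,x}}+\sum_{|K|\le n-1}\|Z^KE[g]\|_{L^1_tL^\infty_x}\ls\|\jb t^nE[g]\|_{L^2_tH^{n+1}_x}\ls\|g\|_\bX,\\
\|E[g]\|_{L^2_tH^1_x}\ls\|g\|_X.
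\end{gathered}
\end{equation}
For a potential $\varphi(t,x)$ with zero mean, define
\[
\kappa(\varphi)=\sup_t\|\varphi\|_{L^\infty}+\int_s^T\Big(\|\rd_t\varphi\|_{L^\infty}+h^{-1}\jb t\|\nabla\varphi\|_{L^\infty}\Big)dt.
\]
Any solution of $\cP_\sE g=\nu\Gamma(a,b)$ satisfies $\rd_t\rho[g]+\nabla\cdot\int vg\smu\,dv=0$. So the moment bound above also controls $\rd_t\phi[g]$, and for such $g$,
\begin{equation}\label{kap}
\kappa(\phi[g])\ls h^{-1}\|g\|_\bX.
\end{equation}

\section{Linear estimates}\label{s.lin}

The following proposition is the core of the paper.

\begin{proposition}\label{p.lin}
Let $w$ be a weight, $0\le\gamma\le nh$ and $\sE=-\nabla\varphi$. If $\nu$ and $\kappa=\kappa(\varphi)$ are small enough, then any solution of $(\cP_\sE+\gamma)g=G$ with $\|wg\|_X<\infty$ satisfies
\begin{equation}\label{lin}
\|wg\|_{X_\gamma}\ls\|wg(s)\|+\|wG\|_{X_\gamma'}+\nu^{1/2}\|\Pi g_{=0}\|_{L^2_{t,v}}.
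\end{equation}
\end{proposition}

Let $\cX$ and $\cS$ be the left and right sides of \eqref{lin}, and put
\[
\cD^2=\int_s^T\big(\nu\|g\|_\sigma^2+\gamma\|g\|^2\big)dt,\qquad \cF=\|E[g]\|_{L^2_{t,x}}.
\]
In the next three subsections we prove
\begin{align}
\cD^2&\ls\cS^2+\cS\cX+(\kappa+\nu)\cX^2,\label{A}\\
\cF&\ls\cS+\cD+\kappa\cX,\label{B}\\
\cX^2&\ls\cS^2+\cD^2+(\cS+\cF)\cX+\kappa\cX^2.\label{C}
\end{align}

\begin{proof}[Proof of Proposition~\ref{p.lin} assuming \eqref{A}--\eqref{C}]
For small $\kappa$, \eqref{B} and \eqref{C} give $\cX^2\ls\cS^2+\cD^2$. Insert \eqref{A} and absorb the terms containing $\cX$.
\end{proof}

We shall twice use the following bound, obtained by integrating by parts in $v$:
\begin{equation}\label{tr}
|\langle w\,\sE\cdot Dg,\psi\rangle|\ls\|\sE\|_{L^\infty}\|wg\|\big(\|\nabla_v\psi\|+\|\bv\psi\|\big).
\end{equation}

\subsection{The dissipation: proof of \eqref{A}}
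With $j=\int vg\smu\,dv$, the density $\rho=\rho[g]$ satisfies $\rd_t\rho+\nabla\cdot j+\gamma\rho=\rho[G]$. Multiply this equation by $2\phi[g]$, multiply the equation for $g$ by $g$, integrate and add. The terms $2\int E[g]\cdot j\,dx$ cancel, and we get
\begin{equation}\label{guo}
\Big(\frac12\frac d{dt}+\gamma\Big)\Big(\|g\|^2+2\|E[g]\|_{L^2_x}^2\Big)+\nu\langle Lg,g\rangle
=\langle\sE\cdot v\,g,g\rangle+\big\langle G,\,g+2\phi[g]\smu\big\rangle.
\end{equation}
The time integral of the first term on the right is $O(\kappa\cX^2)$, as $\bv\ls w$. That of the second is $O(\cS\cX)$, because \eqref{mom} gives $\|w^{-1}(g+2\phi[g]\smu)\|_{X_\gamma}\ls\cX$. By Lemma~\ref{l.guo}, it remains to bound $\nu\int\|\Pi g\|_\sigma^2\,dt$. The spatial mean contributes $O(\cS^2)$, and the rest contributes $O(\nu\cX^2)$ by \eqref{mom}. This proves \eqref{A}.

\subsection{The field: proof of \eqref{B}}
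Put $H=G-\gamma g-\nu Lg-\sE\cdot Dg$, so that $(\rd_t+v\cdot\nabla_x)g=\cB g+H$. Let $\theta(\tau)=\zeta(h\tau)$ and $e_k(\tau,v)=e^{-i\tau k\cdot v}\smu$.

\textbf{The Volterra equation.} For $k\ne0$, differentiate $\theta(t-r)\int g_k(r)e_k(t-r)\,dv$ in $r$ and integrate over $[s,t]$. The contribution of $\cB g$ is a Gaussian integral, and we find
\begin{gather*}
\rho_k(t)+\int_s^t(\theta\mathcal K_k)(t-r)\rho_k(r)\,dr=\mathcal R_k(t),\qquad \mathcal K_k(\tau)=\pi^{3/2}\tau e^{-|k|^2\tau^2/4},\\
\mathcal R_k(t)=\theta(t-s)\!\int g_k(s)e_k(t-s)\,dv+\int_s^t\!\!\int\big[\theta(t-r)H_k(r)-\theta'(t-r)g_k(r)\big]e_k(t-r)\,dv\,dr.
\end{gather*}

The Laplace transform of $\mathcal K_k$ is $\pi^{3/2}|k|^{-2}P(\lambda/|k|)$, where $P(z)=\int_0^\infty e^{-z\tau}\tau e^{-\tau^2/4}d\tau$. We have $P(0)=2$ and $\operatorname{Im}P(iy)=-2\sqrt\pi\,ye^{-y^2}$, and $P\to0$ at infinity in $\operatorname{Re}z\ge0$. So for $c\ge0$, the function $1+cP$ has no zeros on the imaginary axis or near infinity. By the argument principle and continuity in $c$, it has none in $\operatorname{Re}z\ge0$. By compactness, $|1+cP|\gtrsim1$ there for $0\le c\le\pi^{3/2}$.

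Since $\|(1-\theta)\mathcal K_k\|_{L^1}\to0$ as $h\to0$, uniformly in $k$, the same lower bound holds for the kernel $\theta\mathcal K_k$. The Paley--Wiener and Plancherel theorems give $\|\rho_k\|_{L^2(s,T)}\ls\|\mathcal R_k\|_{L^2(s,T)}$.

\textbf{Duality.} It therefore suffices to bound $\sum_{k\ne0}|k|^{-1}\int\mathcal R_k\overline{a_k}\,dt$, where $a(t,x)$ has zero mean, is supported in $[s,T]$, and satisfies $\|a\|_{L^2_{t,x}}\le1$. For $\vartheta(\tau)$ supported in $[0,2/h]$, possibly depending on $k$, define $b^\vartheta$ by
\[
b_k^\vartheta(r,v)=|k|^{-1}\int_0^\infty\vartheta(\tau)\,a_k(r+\tau)\,e^{i\tau k\cdot v}\,d\tau\quad(k\neq0),\qquad b_0^\vartheta=0.
\]
By Fubini's theorem, the sum to be bounded equals
\begin{equation}\label{dual}
\big\langle g(s),\smu\,b^\theta(s)\big\rangle+\int_s^T\langle H,\smu\,b^\theta\rangle\,dr-\int_s^T\langle g,\smu\,b^{\theta'}\rangle\,dr.
\end{equation}

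\textbf{The test functions.} We claim that if $|\vartheta|\le1$ and $\chi$ is Schwartz, then $\psi=\chi b^\vartheta$ satisfies
\begin{equation}\label{test}
\|\psi\|_{X_h}+h\sup_r\|\nabla_v\psi\|\ls1.
\end{equation}
Indeed, $\hat\psi_k$ is a superposition of the translates $\hat\chi(\eta-\tau k)$. Since $\int\jb{\eta-\tau k}^{-2}d\tau\ls1$, Cauchy--Schwarz gives
\begin{equation}\label{pw}
|\hat\psi_k(r,\eta)|^2\ls|k|^{-2}\int_0^{2/h}|a_k(r+\tau)|^2\jb{\eta-\tau k}^{-6}\,d\tau.
\end{equation}
In this integral $h|\eta|\ls|k|\jb{\eta-\tau k}$. Integrating in $\eta$, we get
\[
\|\psi(r)\|^2+h^2\|\nabla_v\psi(r)\|^2\ls\int_0^{2/h}\|a(r+\tau)\|_{L^2_x}^2\,d\tau.
\]
The right side is at most $1$, and its integral in $r$ is at most $2/h$. As $\nu=h^3$, this bounds every term in \eqref{test} except the one containing $[\,\cdot\,]_r$. For that term, apply \eqref{pw} with $\bv^{-2}\chi$ in place of $\chi$, use $\jb{\eta+rp}^{-2}\ls\jb{\tau k+rp}^{-2}\jb{\eta-\tau k}^2$, and substitute $t=r+\tau$:
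\[
\int[\bv^{-2}\psi]_r^2\,dr\ls\sum_p\jb p^{-6}\sum_{k\ne p}\int|a_k(t)|^2\int\frac{dr}{\jb{tk-r(k-p)}^2}\,dt\ls1.
\]
This proves the claim.

\textbf{Conclusion.} Apply \eqref{test} to the terms of \eqref{dual}. The initial term and $G$ contribute $O(\cS)$. The terms $\gamma g$ and $\nu Lg$ contribute $O(\cD)$, by $\gamma\ls h$ and by \eqref{bil} with $w=1$. The term $\sE\cdot Dg$ contributes $O(\kappa\cX)$, by \eqref{tr}.

Finally, $\theta'$ is supported where $\tau\ge1/h$. Thus $b^{\theta'}=\nabla_v\cdot b^\vartheta$ with the vector $\vartheta=k\theta'(\tau)/(i\tau|k|^2)=O(h^2)$. Integrating by parts and using \eqref{test} once more,
\[
\Big|\int_s^T\langle g,\smu\,b^{\theta'}\rangle\,dr\Big|\ls\big\|\bv^{-2}Dg\big\|_{L^2_{t,x,v}}\big\|\bv^2\smu\,b^\vartheta\big\|_{L^2_{t,x,v}}\ls\nu^{-1/2}\cD\cdot h^2h^{-1/2}=\cD.
\]
This proves \eqref{B}.

\subsection{The full norm: proof of \eqref{C}}
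We now treat $\tilde G=G+\cB g$ as a source. By \eqref{echo} with $b=wv_i\smu$, we have $\|w\tilde G\|_{X_\gamma'}\ls\cS+\cF$.

\textbf{Weighted energy.} Write $w=e^{q|v|^2}\bv^\ell$ and let $W=e^{(2q+1)\varphi}w\approx w$. Then
\[
(\rd_t+v\cdot\nabla_x+\sE\cdot\nabla_v)\log W=-\sE\cdot v+O\big(|\rd_t\varphi|+|\sE|\big),
\]
and the first term cancels the unbounded part of $\sE\cdot Dg$. Hence
\[
\Big(\frac12\frac d{dt}+\gamma\Big)\|Wg\|^2+\nu\langle Lg,W^2g\rangle\le C\big(\|\rd_t\varphi\|_{L^\infty}+\|\sE\|_{L^\infty}\big)\|Wg\|^2+\big\langle w\tilde G,\,e^{(4q+2)\varphi}wg\big\rangle.
\]
The test function in the last term has $X_\gamma$ norm $O(\cX)$, also after truncation in time. Indeed, $[\bv^{-2}(e^{(4q+2)\varphi}-1)wg]_t\ls\|\varphi\|_{L^\infty}\cX$, and $\int\|\varphi\|_{L^\infty}^2dt\ls1$. By Lemma~\ref{l.low},
\begin{equation}\label{Y}
\mathcal Y^2:=\sup_t\|wg\|^2+\int_s^T\big(\nu\|wg\|_\sigma^2+\gamma\|wg\|^2\big)dt\ls\cS^2+\cD^2+(\cS+\cF)\cX+\kappa\cX^2.
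\end{equation}

\textbf{The space-time term.} Apply Lemma~\ref{l.ghost} to $u=\bv^{-2}wg$, which satisfies $\|u\|_{L^2_xH^1_v}\ls\|wg\|_\sigma$. With $\psi=\bv^{-2}Mu$, we get
\[
\int_s^T[u]_t^2\,dt\ls\mathcal Y^2+\Big|\int_s^T\big\langle w(\tilde G-\gamma g-\nu Lg-\sE\cdot Dg),\psi\big\rangle\,dt\Big|.
\]
The bounds on $M$ give
\[
\|\psi\|\ls\|wg\|,\quad\|\psi\|_\sigma\ls\|wg\|_\sigma,\quad[\bv^{-2}\psi]_t\ls[u]_t,\quad\|\nabla_v\psi\|+\|\bv\psi\|\ls h^{-1}\jb t\|wg\|.
\]
So $\tilde G$ contributes $O((\cS+\cF)\cX)$. The next two terms contribute $O(\mathcal Y^2)$, by \eqref{bil}, and the last contributes $O(\kappa\cX^2)$, by \eqref{tr}. Together with \eqref{Y}, this proves \eqref{C}. The proof of Proposition~\ref{p.lin} is complete.

\subsection{Derivative estimates}

\begin{corollary}\label{c.der}
If $\nu$ and $\kappa(\varphi)$ are small, $\sE=-\nabla\varphi$, $\cP_\sE g=G$ and $\|g\|_\bX<\infty$, then
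\[
\|g\|_\bX\ls\|g(s)\|_\bE+\sum_{|I|\le n}\big\|w_{|I|}\big(Z^IG-[Z^I,\sE\cdot D]g\big)\big\|_{X'}+\nu^{1/2}\|\Pi g_{=0}\|_{L^2_{t,v}}.
\]
The same holds for the low norms, with their weights and multi-indices.
\end{corollary}

\begin{proof}
The fields $\rd_x$ and $Y$ commute with free transport. By \eqref{V},
\begin{equation}\label{comm}
(\cP_\sE+\gamma_I)Z^Ig=Z^IG-[Z^I,\sE\cdot D]g+h^2\sum_j\beta_j\rd_{v_j}Z^{I_j}g-\nu[Z^I,L]g+[Z^I,\cB]g,
\end{equation}
where $I_j$ is $I$ with $\beta_j$ lowered by one. Apply Proposition~\ref{p.lin} with $w=w_{|I|}$ and $\gamma=\gamma_I$. By induction on $|I|$, it suffices to bound the last three terms of \eqref{comm}, and the mean term when $I\ne0$, by $\sum_{J<I}\|w_{|J|}Z^Jg\|_X$.
\begin{itemize}
\item The first of these terms is present only if $\gamma_I\ge h$. Since $w_{|I|}=\bv^{-2}w_{|I_j|}$, its contribution is at most
\[
h^{3/2}\|w_{|I|}\nabla_vZ^{I_j}g\|_{L^2_{t,x,v}}\ls\|w_{|I_j|}Z^{I_j}g\|_X.
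\]
\item By \eqref{leib}, $[Z^I,L]g$ is a combination, with bounded coefficients, of terms $\Gamma_\chi(\chi',Z^Jg)$ and $\Gamma_\chi(Z^Jg,\chi')$ with $J<I$ and $\chi'\in\mathcal M$. Use \eqref{bil}.
\item The operator $\cB$ is a sum of operators $g\mapsto\chi'\,\rd_{x_i}\Delta^{-1}\int g_{\neq0}\chi\,dv$ with $\chi,\chi'\in\mathcal M$. These commute with $\rd_{x_j}$ and $t\rd_{x_j}$, and their commutators with $\rd_{v_j}$ are sums of operators of the same form. So $[Z^I,\cB]g$ is a combination, with bounded coefficients, of such operators applied to $Z^Jg$ with $J<I$. Use \eqref{echo} with $b=w\chi'$, and then \eqref{mom}.
\item If $I\ne0$, then $(Z^Ig)_{=0}=c\,\rd_{v_j}(Z^Jg)_{=0}$ for some $j$, some $J<I$ and $c\in\{0,h,1\}$. Hence $|\Pi(Z^Ig)_{=0}|_2\ls\|Z^Jg\|_\sigma$.
\end{itemize}
The proof for the low norms is identical.
\end{proof}

\section{Nonlinear energy estimates}\label{s.non}

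\begin{proposition}\label{p.non}
For $|I|\le n$ and $w=w_{|I|}$,
\begin{equation}\label{N1}
\big\|w[Z^I,E[a]\cdot D]b\big\|_{X'}+\nu\|wZ^I\Gamma(a,b)\|_{X'}\ls h^{-1}\|a\|_\bX\|b\|_\bX.
\end{equation}
For $|I|\le1$ with $\omega=0$, and $w=w^\flat_{|I|}$,
\begin{align}
\big\|w[Z^I,E[a]\cdot D]b\big\|_{X'}+\nu\|wZ^I\Gamma(a,b)\|_{X'}&\ls h^{-1}\|a\|_\bX\|b\|_{\bX^\flat},\label{N2}\\
\big\|wZ^I(E[a]\cdot Db)\big\|_{X'}+\nu\|wZ^I\Gamma(a,b)\|_{X'}&\ls h^{-1}\|a\|_{\bX^\flat}\|b\|_\bX.\label{N3}
\end{align}
\end{proposition}

\begin{proof}
\textbf{The field terms.} By the Leibniz rule, these are combinations, with bounded coefficients, of
\[
(Z^KE_i[a])\,\fd Z^Jb,\qquad |K|+|J|\le|I|,
\]
and $|J|<|I|$ in the commutators. If $|K|\le n-1$, we estimate such a commutator term in $L^1_tL^2_{x,v}$ by \eqref{Eb} and \eqref{dv}. This covers \eqref{N2}, and all of \eqref{N1} except for $|K|=n$, $J=0$.

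In that case apply \eqref{echo}, with $Z^KE_i[a]\in L^2_{t,x}$ by \eqref{Eb}. It remains to observe that
\[
\sum_{|\alpha|\le3,\,|\omega|\le1}\big\|\bv^2\rd_x^\alpha Y^\omega(w_n\fd b)\big\|\ls h^{-1}\|b\|_\bE.
\]
Indeed, $\bv^2w_n\le w_5$ since $n\ge6$. Of the at most five operators $\rd_x$, $Y$, $\fd$, each either differentiates $b$ or produces a factor $O(\bv)$, and at most one is $\rd_v$.

For \eqref{N3}, use \eqref{echo} on every term. Here $\|Z^KE[a]\|_{L^2_{t,x}}\ls\|a\|_X$ by \eqref{Eb}. At most six derivatives fall on $b$, and $w^\flat_0$ times any power of $\bv$ is $O(w_n)$.

\textbf{The collision terms.} By \eqref{tri} and the embedding $H^2_x\subset L^\infty_x$,
\begin{equation}\label{Gam}
\nu\|w\Gamma_\chi(a,b)\|_{X'}\ls\min\Big\{\|wb\|_X\sum_{|\alpha|\le2}\|\rd_x^\alpha a\|_X,\ \ \|a\|_X\sum_{|\alpha|\le2}\|w\rd_x^\alpha b\|_X\Big\}.
\end{equation}
By \eqref{leib}, we must bound $\Gamma_\chi(Z^Ka,Z^Jb)$ for $|K|+|J|\le|I|$. For \eqref{N1}, use the first bound in \eqref{Gam} if $|K|\le n-2$. Otherwise $|J|+2\le3\le|I|$, and the second bound applies. Use the first bound for \eqref{N2} and the second for \eqref{N3}.
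\end{proof}

\section{Global existence of solutions}\label{s.glob}

\begin{theorem}\label{t.glob}
For data as in Theorem~\ref{t.main}, equation \eqref{eq} has a global solution with $\|f\|_\bX\ls\ep h$ on every interval $[0,T]$. It is unique in the sense of Theorem~\ref{t.main}.
\end{theorem}

We first state the two standard facts mentioned in Remark~\ref{r.quote}. In both, $\nu$ is fixed, the interval is bounded, and no uniformity is needed.
\begin{itemize}
\item[(L)] If $g(s)$ has finite $\bE$ norm, $a$ has finite $\bX$ norm and $\kappa(\phi[a])<\infty$, then the linear problem $\cP_{E[a]}g=\nu\Gamma(a,a)$ has a solution with finite $\bX$ norm. The energy identities of Section~\ref{s.lin} hold for solutions with finite norm.
\item[(S)] A solution of \eqref{eq} with small $\bX$ norm is smooth for $t>0$. It is smooth up to $t=0$ if all derivatives of $\fin$ have Gaussian decay.
\end{itemize}
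Fact (L) is the usual theory of linear kinetic Fokker--Planck equations: Lions' theorem, then truncation and mollification, as in \cite[Appendix~A]{Deg}. Derivatives are obtained inductively by difference quotients, since the commutators in \eqref{comm} contain only $Z^Jg$ with $J<I$ and their dissipation norms. Fact (S) is the usual hypoelliptic bootstrap, as in \cite{HS}. It applies because $\Phi*F\ge\sigma/2$ for small $f$, and $E\cdot\nabla_vF$ is of lower order. See also \cite{Deng,Fly} for the local theory of \eqref{VPL}.

\begin{proof}[Proof of Theorem~\ref{t.glob}]
\textbf{The a priori estimate.} Let $f$ solve \eqref{eq} on $[0,T]$, with $h^{-1}\|f\|_\bX$ small. Conservation of mass, momentum and energy propagates \eqref{cons}. Hence $|\Pi f_{=0}|_2\ls\|E[f]\|_{L^2_x}^2$, and by \eqref{mom}, on any subinterval,
\begin{equation}\label{mean}
\|\Pi f_{=0}\|_{L^2_{t,v}}\ls\|f\|_X^2.
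\end{equation}
Also $\|f(0)\|_\bE\ls\ep h$ by \eqref{data}, since $Y=\nabla_v$ at $t=0$. By \eqref{kap}, Corollary~\ref{c.der} applies with $\sE=E[f]$. Together with \eqref{N1}, it gives
\begin{equation}\label{quad}
\|f\|_\bX\le C_1\ep h+C_1h^{-1}\|f\|_\bX^2.
\end{equation}

\textbf{Existence on a unit interval.} Let $\|f(s)\|_\bE\le\ep'h$ with $\ep'$ small. On $[s,s+1]$, put $f^0=0$ and use (L) to solve
\[
\cP_{E[f^j]}f^{j+1}=\nu\Gamma(f^j,f^j),\qquad f^{j+1}(s)=f(s).
\]
On a unit interval, the mean term in Corollary~\ref{c.der} is at most $\nu^{1/2}\sup_t\|g\|$ and can be absorbed. So \eqref{kap} and \eqref{N1} give $\|f^j\|_\bX\le C_2\ep'h$ by induction. For $j\ge1$, the differences $d^j=f^{j+1}-f^j$ vanish at $t=s$ and solve
\[
\cP_{E[f^j]}d^j=-E[d^{j-1}]\cdot Df^j+\nu\Gamma(d^{j-1},f^j)+\nu\Gamma(f^{j-1},d^{j-1}).
\]
By \eqref{N2} and \eqref{N3}, $\|d^j\|_{\bX^\flat}\ls\ep'\|d^{j-1}\|_{\bX^\flat}$. Hence $f^j$ converges to a solution with $\|f\|_\bX\le C_2\ep'h$.

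\textbf{Continuation.} Suppose that $\|f\|_\bX\le2C_1\ep h$ on $[0,N]$, for an integer $N\ge0$. The previous step extends $f$ to $[0,N+1]$ with $\|f\|_\bX\ls\ep h$. For small $\ep$, \eqref{quad} restores the bound $2C_1\ep h$. Thus $f$ is global.

\textbf{Uniqueness.} Let $\tilde f$ be a solution that obeys \eqref{m1} for $\omega=0$ and $|\alpha|+|\beta|\le3$. Then $d=\tilde f-f$ solves
\[
\cP_{E[f]}d=-E[d]\cdot D\tilde f+\nu\Gamma(d,\tilde f)+\nu\Gamma(f,d).
\]
Let $w=w_0^\flat$. On a unit interval we have $\sum_{|\alpha|\le2}\|w\rd_x^\alpha\tilde f\|_X\ls\ep h$ and $\|wD\tilde f\|_{L^\infty_{t,x}L^2_v}\ls\ep$. If $d$ vanishes at the left endpoint, Proposition~\ref{p.lin} and \eqref{Gam} give $\|wd\|_X\ls(\ep+\nu^{1/2})\|wd\|_X$. So $d=0$.
\end{proof}

\section{Nonlinear energy decay}\label{s.dec}

\begin{theorem}\label{t.dec}
There is $\delta>0$ such that the solution of Theorem~\ref{t.glob} satisfies
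\[
\|f(t)\|\ls\ep h\,e^{-\delta(\nu t)^{2/3}},\qquad\|\nabla_xf(t)\|\ls\ep h\,e^{-\delta(ht)^{1/3}}.
\]
\end{theorem}

\begin{proof}
\textbf{Restarting the estimate.} Let $g=f$ or $g=\rd_{x_i}f$. In the second case $g_{=0}=0$ and
\[
\cP_{E[f]}g=-E[g]\cdot Df+\nu\Gamma(g,f)+\nu\Gamma(f,g).
\]
In both cases, Corollary~\ref{c.der} with \eqref{N2}, \eqref{N3} and \eqref{mean} gives $\|g\|_{\bX^\flat}\ls\|g(s)\|_{\bE^\flat}+\ep\|g\|_{\bX^\flat}$. Therefore
\begin{equation}\label{restart}
\|g\|_{\bX^\flat}\ls\|g(s)\|_{\bE^\flat}\qquad\text{on every interval }[s,T].
\end{equation}

\textbf{Splitting the velocities.} Let
\[
\mathcal E(t)=\|w_0^\flat g\|^2+\|w_1^\flat\nabla_xg\|^2+\|w_1^\flat Vg\|^2\approx\|g(t)\|_{\bE^\flat}^2.
\]
For $R\ge1$, let $\mathcal E_R$ be the part of $\mathcal E$ coming from $\bv\le R$. Theorem~\ref{t.glob} controls a stronger Gaussian weight, so $\mathcal E\le\mathcal E_R+C\ep^2h^2e^{-cR^2}$. We claim that
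\begin{equation}\label{rate}
\sup_{t\ge s}\mathcal E(t)+\lambda\int_s^\infty\mathcal E_R\,dt\le C_3\,\mathcal E(s),\qquad
\lambda=\begin{cases}\nu R^{-1}&\text{if }g=f,\\ hR^{-4}&\text{if }g=\rd_{x_i}f.\end{cases}
\end{equation}
For $g=f$, this follows from \eqref{restart} and $\|\bv^{-1/2}u\|\le\|u\|_\sigma$. For $g=\rd_{x_i}f$, Poincar\'e's inequality and $\nabla_x=V-h\nabla_v$ give
\[
hR^{-4}\mathcal E_R\ls h\|w_1^\flat\nabla_xg\|^2+h\|w_1^\flat Vg\|^2\ls h\|w_1^\flat Vg\|^2+\nu\|w_0^\flat g\|_\sigma^2.
\]
The time integral of the right side is controlled by \eqref{restart}, since $\gamma_I=h$ for $Z^I=V_j$.

\textbf{Iteration.} By \eqref{rate}, for any $\tau>0$,
\[
\tau\,\mathcal E(s+\tau)\le C_3\int_s^{s+\tau}\mathcal E\,dt\le C_3^2\lambda^{-1}\mathcal E(s)+C\tau\ep^2h^2e^{-cR^2}.
\]
With $\tau=2C_3^2/\lambda$, this reads $\mathcal E(s+\tau)\le\frac12\mathcal E(s)+C\ep^2h^2e^{-cR^2}$. Iterating,
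\[
\mathcal E(t)\ls\ep^2h^2\big(e^{-c\lambda t}+e^{-cR^2}\big)\qquad\text{for all }t\ge0,\ R\ge1.
\]
Take $R=\jb{\nu t}^{1/3}$ if $g=f$, and $R=\jb{ht}^{1/6}$ if $g=\rd_{x_i}f$.
\end{proof}

\section{Putting everything together}\label{s.end}

We can now read off Theorem~\ref{t.main}.
\begin{itemize}
\item Existence and uniqueness are in Theorem~\ref{t.glob}, and smoothness is (S). The bound \eqref{m1} follows from $\|f\|_\bX\ls\ep h$, because $h^{|\beta|}\rd_v^\beta=(V-\rd_x)^\beta$.
\item Let $\Lambda=1+|k|+h|\eta|+|\eta+tk|$. For each $m$,
\[
\sum_{|\alpha|+|\beta|+|\omega|\le m}h^{|\beta|}\|\rd_x^\alpha\rd_v^\beta Y^\omega g\|\approx\|\Lambda^m\hat g\|_{\ell^2_kL^2_\eta}.
\]
By H\"older's inequality, $\|\Lambda^{n-1}\hat g\|\le\|\Lambda^n\hat g\|^{1-1/n}\|g\|^{1/n}$. Apply this to $g=f$ and $g=f_{\neq0}$, using \eqref{m1}, Theorem~\ref{t.dec} and $\|f_{\neq0}\|\le\min\{\|f\|,\|\nabla_xf\|\}$. This gives \eqref{m2} and \eqref{m3}, with $\delta/n$ in place of $\delta$.
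\item By \eqref{tY}, for $k\ne0$,
\[
(1+|k|+|kt|)^{n-1}|\rho[f]_k|\ls\sum_{|\alpha|+|\omega|\le n-1}\|\rd_x^\alpha Y^\omega f_{\neq0}\|.
\]
So \eqref{m4} follows from \eqref{m3}.\qed
\end{itemize}

\end{document}
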